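\documentclass[prl,aps,preprint,amsmath,amssymb,showpacs]{revtex4}
\begin{document}

\title{Fast optical soliton collisions with full pump depletion:
exact energy exchange and a randomly stopped cascade}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We obtain the statistics of Raman-induced energy exchange between random
soliton sequences without treating any soliton as an undepleted pump. We
prove from the perturbed nonlinear Schr\"odinger equation that, in the
fast-collision limit, the energies of any number of solitons after any
number of collisions obey a closed formula, valid to all orders in the
Raman coefficient. For a probe crossing one pump sequence with compensated
average cross talk, the $\tau_q$ exponents of the random cascade model hold
only up to an order $q_*<1$ and are constant beyond it. For $N$ mutually
depleting channels without in-line equalization, the amplitudes follow a
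randomly stopped cascade. We find its moment exponents for all real $q$.
They have one first order transition for each channel of lower frequency.
We also obtain the Cram\'er function, two-time correlation exponents, and
the bit-error-rate up to a constant factor.
\end{abstract}

\pacs{05.40.-a, 42.81.Dp, 42.65.Dr, 47.53.+n}
\maketitle

Products of random factors are a standard source of large fluctuations in
physics, the best known example being the energy cascade in turbulence
\cite{Frisch95}. They also arise in optical fibers, where Raman scattering
transfers energy between colliding pulses of different frequencies
\cite{Chi89,Malomed91,Kumar98}. When the pulses carry random bits, the
accumulated transfer leads to broad amplitude distributions and to
transmission errors \cite{Forghieri95,Ho2000,P2007,CP2008}. Peleg
\cite{P2009} showed that a probe soliton crossing a suitably spaced random
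pump sequence obeys the equation of a random cascade model. He derived the
exponents $\tau_q$ of its moments, and from them the two-time correlations
and the bit-error-rate (BER).

That theory keeps only the first order in the Raman coefficient $\epsilon$
in each collision, and it holds the pump amplitudes fixed. Its exponents,
however, are of order $\epsilon^2$, which is the order of the discarded
terms. Four questions follow. (1) Can the outcome of many collisions be
derived from the propagation equation without expanding in $\epsilon$?
(2) Do the exponents survive pump depletion? (3) What replaces the cascade
when many random sequences deplete one another? (4) How do the observables
change? This Letter answers these questions in the limit of fast
collisions. First, we prove a closed formula for the energies of all
solitons, Eq.~(\ref{main}). Second, we show that in the compensated setup of
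Ref.~\cite{P2009} the $\tau_q$ curve freezes at its minimum,
Eq.~(\ref{freeze}). Third, we find the exact moment exponents of the fully
coupled $N$-channel system, Eq.~(\ref{lambda}). Fourth, we calculate the
Cram\'er function, the correlations and the BER for that system.

Several earlier works are close to ours. The statistical theories of
Refs.~\cite{Forghieri95,Ho2000,P2007}, and the stochastic propagation model
of Chung and Peleg \cite{CP2008}, prescribe the pulses in the other
channels. Depletion is included in the exact continuous-wave solution of
Christodoulides and Jander \cite{CJ96} and in Lotka-Volterra models for
periodic soliton sequences \cite{NP2010,PC2026}, but neither follows
individual pulses through a random pattern. Walk-off in the channel power
equations was studied in Ref.~\cite{Grandpierre2001}. For two pulses our
formula reduces to the Frantz-Nodvik law \cite{FN63}, a form familiar from
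dispersionless two-wave Raman theory \cite{CJ89}, and we do not claim that
case as new. Our change of variables is the one that linearizes the Eckhaus
equation \cite{Kundu84,CDL87}. Related linearizable $N$-wave systems were
found by Calogero \cite{Calogero89}. To our knowledge, the many-soliton law
for the Raman equation and the statistics derived from it are new.

We start from the perturbed nonlinear Schr\"odinger (NLS) equation in the
units of Ref.~\cite{P2009},
\begin{equation}
i\partial_z\Psi+\partial_t^2\Psi+2|\Psi|^2\Psi=
-\epsilon\Psi\partial_t|\Psi|^2,\qquad \epsilon>0 .
\label{nls}
\end{equation}
Here $\Psi$ is the field envelope, $z$ is distance and $t$ is retarded time.
The input consists of finitely many solitons,
\begin{equation}
\Psi(t,0)=\sum_p\frac{\eta_p(0)\,e^{i\alpha_p+i\beta_p(t-y_p)}}
{\cosh[\eta_p(0)(t-y_p)]},
\qquad y_p=\xi_pT,\quad \beta_p=b_p\Delta\beta ,
\end{equation}
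with distinct $\xi_p$ and arbitrary phases. The nominal position of soliton
$p$ is $y_p(z)=T(\xi_p+b_px)$, where $x=z/\Delta z_c$ and
$\Delta z_c=T/(2\Delta\beta)$. By the fast-collision limit we mean
$T,\Delta\beta\to\infty$ with all other parameters fixed, including
$\epsilon$ and $\Delta z_c$. The pulses therefore have a finite distance
between collisions in which to reshape, radiate and shift in frequency.

Consider a distance at which no two $y_p(z)$ coincide. We define $\eta_p(z)$
as the limit of half the energy in the window $|t-y_p(z)|<cT$, with $c$ small
enough that the windows are disjoint. For a clean soliton this is the
amplitude. In general it includes the radiation traveling with the soliton,
as a detector signal does. Set $\kappa_p=2\epsilon\eta_p(0)$ and
\begin{equation}
Q_p=(e^{\kappa_p}-1)\exp\Big(\sum_{k:\,\xi_k<\xi_p}\kappa_k\Big),\qquad
D_p(z)=1+\sum_{k:\,y_k(z)<y_p(z)}Q_k .
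\label{QD}
\end{equation}
Our first result is
\begin{equation}
\exp[2\epsilon\eta_p(z)]=1+Q_p/D_p(z).
\label{main}
\end{equation}
Thus the energy of a soliton depends only on the input and on which solitons
are currently to its left. The order of the collisions is irrelevant. We
prove Eq.~(\ref{main}) under either of two conditions.

(a) $\epsilon$ is arbitrary and $z\le Z$, where $Z>0$ depends only on
$\epsilon$ and the input amplitudes. Any given $x$, and hence any number of
collisions, is covered by taking $\Delta z_c<Z/x$.

(b) $z$ is arbitrary and the ratios $Q_p/D_p$ stay below a certain
numerical constant $c_0$ along the way. This is the weak Raman regime
$\epsilon\eta_p\ll1$.

The proof begins by removing the derivative from the nonlinearity. Let
\begin{equation}
\rho=|\Psi|^2,\qquad
\theta=\frac{\epsilon}{2}\int_{-\infty}^t\rho\,dt',\qquad
\Phi=e^{\theta}\Psi,\qquad
U=e^{2\theta}=1+\epsilon\int_{-\infty}^t|\Phi|^2dt' .
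\end{equation}
Equation (\ref{nls}) implies
$\theta_z=-\epsilon\,{\rm Im}(\Psi^*\Psi_t)$. Hence
$i\theta_z\Psi+2\theta_t\Psi_t+\theta_{tt}\Psi=\epsilon\rho_t\Psi$, which
cancels the Raman term in the equation for $\Phi$. What remains is
\begin{equation}
i\partial_z\Phi+\partial_t^2\Phi+F_1[\Phi]=0,\qquad
F_D[u]=\left(\frac{2|u|^2}{U_D}-\frac{\epsilon^2|u|^4}{4U_D^2}\right)u,
\label{gauge}
\end{equation}
where $U_D=D+\epsilon\int_{-\infty}^t|u|^2dt'$. The potential is real, so
the $L^2$ norm is conserved.

We need two estimates. Suppose that $D\ge1$, that $u$ and $v$ have $L^2$
norms at most $L$, and that $|u|,|v|\le A$. Then $U_D\ge1$ and
$|U_D[u]-U_D[v]|\le2\epsilon L\|u-v\|_2$, which give
\begin{equation}
\|F_D[u]-F_D[v]\|_2\le C(1+\epsilon L^2)(A^2+\epsilon^2A^4)\|u-v\|_2
\label{lip}
\end{equation}
with a numerical constant $C$. The second estimate is the one-dimensional
Strichartz inequality \cite{Cazenave2003}. On any interval starting at $z_0$,
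\begin{equation}
\|w\|_X\equiv\sup_z\|w\|_2+\Big(\int\|w\|_\infty^4dz\Big)^{1/4}
\le C_0\Big(\|w(z_0)\|_2+\int\|i\partial_zw+\partial_t^2w\|_2\,dz\Big).
\label{str}
\end{equation}
We use them in the standard way for NLS existence and stability arguments
\cite{Cazenave2003,TVZ2007}. Below, $C$ denotes constants independent of $T$.

For each soliton let $u_p$ solve the one-pulse problem
\begin{gather}
i\partial_zu_p+\partial_t^2u_p+F_{D_p(z)}[u_p]=0,\label{one}\\
u_p(t,0)=\frac{D_p(0)^{1/2}\eta_p(0)}{\cosh[\eta_p(0)t]}
\exp\Big\{\frac{\kappa_p}{4}\big(1+\tanh[\eta_p(0)t]\big)\Big\}.\nonumber
\end{gather}
This problem does not involve $T$. The sum in Eq.~(\ref{QD}) telescopes at
$z=0$ to $D_p(0)=\exp(\sum_{\xi_k<\xi_p}\kappa_k)$. Therefore
$\epsilon\|u_p\|_2^2=Q_p$ at $z=0$, and by conservation at all $z$.

We check that $u_p$ exists with $\|u_p\|_X<\infty$. In case (a), $F_D$ is
Lipschitz on bounded sets of the Sobolev space $H^1$, uniformly in $D\ge1$.
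Picard iteration gives a bounded solution up to a distance $Z$ determined by
$\epsilon$ and $\|u_p(0)\|_{H^1}$. In case (b), $D_p$ is constant between
collisions. There $v=u_p/D_p^{1/2}$ solves Eq.~(\ref{gauge}) with
$\epsilon\|v\|_2^2=Q_p/D_p\le c_0$. Take an interval of length $\delta$ and
the ball $\|v\|_X\le2C_0\|v(z_0)\|_2$. By Eqs.~(\ref{lip}) and (\ref{str}),
the Picard map has Lipschitz constant at most
$C(1+c_0)[\delta^{1/2}\|v(z_0)\|_2^2+c_0^2]$ on this ball, with $C$
numerical. This is below $1/2$ when $c_0$ is small and $\delta$ is small in
terms of the conserved norm. Finitely many steps then reach any $z$.

Now boost each $u_p$ and add the results:
\begin{equation}
\chi=\sum_p\chi_p,\qquad
\chi_p=e^{i\alpha_p+i\beta_p(t-y_p)-i\beta_p^2z}\,u_p(t-y_p(z),z).
\end{equation}
Each $\chi_p$ solves Eq.~(\ref{one}) by Galilean invariance, and
$\|\Phi(0)-\chi(0)\|_2\to0$ as the input pulses separate. The error with
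which $\chi$ solves Eq.~(\ref{gauge}) is
\begin{equation}
{\cal R}(z)=\Big\|F_1[\chi]-\sum_pF_{D_p}[\chi_p]\Big\|_2
\le C\Big(1+\sum_p\|u_p(z)\|_\infty^4\Big).
\label{res}
\end{equation}
For almost every $z$, the $u_p(z)$ are fixed bounded $L^2$ functions whose
centers $y_p(z)$ move infinitely far apart as $T\to\infty$. Products of
different $\chi_p$ then tend to zero in $L^2$. Also
$U_1[\chi]-U_{D_p}[\chi_p]\to0$ on every bounded neighborhood of $y_p(z)$,
because each pulse $k$ on the left contributes $Q_k$ to $U_1[\chi]$. Hence
${\cal R}(z)\to0$. The bound in Eq.~(\ref{res}) is integrable and independent
of $T$, so $\int{\cal R}\,dz\to0$ by dominated convergence.

Divide the propagation range into finitely many intervals, independent of
$T$, on each of which $\int(1+\sum_p\|u_p\|_\infty^4)dz\le\delta$. For
$w=\Phi-\chi$ with $\|w\|_X\le1$, Eqs.~(\ref{lip}) and (\ref{str}) give
\begin{equation}
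\|w\|_X\le C_0\Big(\|w(z_0)\|_2+\int{\cal R}\,dz\Big)
+C(\delta+\|w\|_X^4)\|w\|_X .
\end{equation}
For small $\delta$ the same estimates make the Picard map for $w$ a
contraction on a small ball. Proceeding interval by interval, we find that
$\Phi$ exists for large $T$ and that $\sup_z\|\Phi-\chi\|_2\to0$. It is the
unique solution with finite $X$ norm, by Eq.~(\ref{lip}) and Gronwall's
inequality. It stays in $H^1$, because
$\|\partial_tF_1[\Phi]\|_2\le C(1+\|\Phi\|_\infty^4)\|\Phi\|_{H^1}$. Thus
$\Psi=\Phi/U^{1/2}$ solves Eq.~(\ref{nls}). Finally, the energy of $\Psi$
between $t_1$ and $t_2$ is exactly $\epsilon^{-1}\ln[U(t_2)/U(t_1)]$. At the
edges of the $p$th window $U$ tends to $D_p$ and $D_p+Q_p$. This proves
Eq.~(\ref{main}). The argument applies equally to any $H^1$ pulse shapes
with the same energies, so it can be restarted after a lumped amplifier.

We turn to random patterns. Each time slot is independently empty with
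probability $1-s$, where $0<s<1$, and we then set its $\kappa$ to zero.
Otherwise its amplitude is drawn from a fixed finite set of positive values.
This includes both pump ensembles of Ref.~\cite{P2009}. From here on we
evaluate Eq.~(\ref{main}), so the fast-collision limit is taken before the
limit of large $x$. Only finitely many patterns matter at a given $x$, and
condition (a) covers all of them at once.

Consider first the geometry of Ref.~\cite{P2009}. A probe with $\beta=0$
starts at the origin. Pumps with frequency $\Delta\beta$ start at $-a^jT$,
$a>1$, so the $J$th slot passes the probe at $z_J=a^J\Delta z_c$. Let $Y_J$
be the value of $2\epsilon\eta_0$ just after this passage.
Equation (\ref{main}) gives
\begin{equation}
e^{Y_J}-1=(e^{Y_0}-1)\prod_{j=1}^Je^{\kappa_j}.
\label{exactcascade}
\end{equation}
The cascade is therefore exact, but for $e^{2\epsilon\eta_0}-1$ rather than
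for $\eta_0$. For one collision with a pump of amplitude $\eta_\beta$,
\begin{equation}
\Delta\eta_0=2\epsilon\eta_0\eta_\beta[1+\epsilon(\eta_\beta-\eta_0)]
+O(\epsilon^3).
\end{equation}
The leading term is the known shift \cite{Chi89,Malomed91,Kumar98}. The term
in $\eta_0^2$ is pump depletion.

To compensate the average cross talk, multiply the probe energy after each
slot by $g=1/\langle e^{\kappa}\rangle<1$. Then
\begin{equation}
Y_J=g\ln[1+e^{\kappa_J}(e^{Y_{J-1}}-1)].
\label{map}
\end{equation}
Linearizing in $Y$ gives a cascade with factors $W_j=ge^{\kappa_j}$ and
exponents $\tau_q^{(0)}=\log_a\langle W^q\rangle$. To leading order in
$\epsilon$ these are the factors and exponents of Ref.~\cite{P2009}. The
function $\tau_q^{(0)}$ is strictly convex and vanishes at $q=0$ and $q=1$,
so it has a minimum at some $q_*\in(0,1)$. We claim that the true exponents are
\begin{equation}
\tau_q\equiv\lim_{J\to\infty}
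\frac{\ln\langle\eta_0^q(z_J)\rangle}{\ln(z_J/\Delta z_c)}
=\begin{cases}\tau_q^{(0)},&q\le q_*,\\
\tau_{q_*}^{(0)}<0,&q\ge q_* .\end{cases}
\label{freeze}
\end{equation}

To see this, let $f(Y)=\ln[1+e^\kappa(e^Y-1)]$ and $B=e^{\kappa_{\max}}-1$.
The function $f$ is concave with $f(0)=0$ and $f'(0)=e^\kappa$. It satisfies
$f(Y)\le Y+\kappa$ and
$e^\kappa Y\ge f(Y)\ge Yf'(Y)\ge e^\kappa Y/(1+BY)$.
Iterating these bounds, with $\Pi_J=\prod_{j\le J}W_j$ and $\Pi_0=1$, yields
\begin{equation}
\frac{Y_0\Pi_J}{1+BY_0\sum_{k<J}\Pi_k}\le Y_J\le\min(Y_0\Pi_J,Y_{\max}),
\label{sandwich}
\end{equation}
where $Y_{\max}=\max[Y_0,g\kappa_{\max}/(1-g)]$.

For $q<0$, Eq.~(\ref{sandwich}) places $Y_J^q$ between $(Y_0\Pi_J)^q$ and
$CJ^{|q|}\sum_{k<J}(\Pi_J/\Pi_k)^q$. Since $\langle W^q\rangle\ge1$, both
bounds have exponent $\tau_q^{(0)}$. For $q>0$ put $\bar q=\min(q,q_*)$. The
inequality $Y_J^q\le Y_{\max}^{q-\bar q}(Y_0\Pi_J)^{\bar q}$ gives the upper
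bound. For the lower bound, reweight the law of each factor by
$W^{\bar q}/\langle W^{\bar q}\rangle$, and denote the new average by
$\langle\cdot\rangle'$. Then
\begin{equation}
\langle Y_J^q\rangle\ge Y_0^q\langle W^{\bar q}\rangle^J
\Big\langle\Pi_J^{q-\bar q}\Big(1+BY_0\sum_{k<J}\Pi_k\Big)^{-q}\Big\rangle' .
\end{equation}
Under the new law $\ln\Pi_k$ is a random walk whose drift is nonpositive,
and is zero if $q>\bar q$. By the law of large numbers, for every $\delta>0$
the quantity being averaged exceeds $e^{-\delta J}$ with probability tending
to one. This proves Eq.~(\ref{freeze}).

For small $\epsilon$ we have $q_*\simeq1/2$ and
$\tau_{q_*}\simeq-{\rm Var}(\kappa)/(8\ln a)$. The undepleted cascade has a
constant mean and growing higher moments. With depletion all these moments
decay with the same power of distance, for every $\epsilon>0$. The
normalized moments still grow, but their exponent
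$\tau_q-q\tau_1=(q-1)|\tau_{q_*}|$ is linear in $q$ for $q\ge1$. A similar
freezing is known for multiplicative noise with saturation \cite{GS82}.

We now let all sequences interact. There are $N$ channels with frequencies
$k\Delta\beta$, $k=1,\dots,N$, and no in-line equalization. Channel $k$ has
slots at $\xi=m+\vartheta_k$, with $m$ an integer and distinct offsets
$\vartheta_k\in[0,1)$. The probe is any soliton of channel $j$, and we move
the origin to its initial position. It has $n=j-1$ channels below it. By the
distance $x$ it has overtaken the slots of channel $j-d$ with $0<\xi<dx$, for
$d=1,\dots,n$. Slots with $\xi>nx$ do not enter Eq.~(\ref{main}). Those with
$\xi<-(N-j)x$ multiply $Q_0$ and $D_0$ by the same factor. The result is
thus independent of the length of the sequences once they cover this range.

Label the slots of \emph{all} channels to the right of the probe by
$l=1,2,\dots$ in order of initial position. Let ${\cal O}$ be the set of
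overtaken slots, and let $r$ be its last occupied member, with $r=0$ if there
is none. Write $\Sigma_r=\sum_{l=1}^r\kappa_l$, and let $M$ be the sum of
$\kappa$ over the slots initially to the left of the probe. Then
$Q_0=e^M(e^{\kappa_0}-1)$. Every term of $D_0$ comes from a slot no further
right than $r$, so telescoping gives $D_0+Q_0\le e^{M+\kappa_0+\Sigma_r}$.
If $r\ge1$, we also have
$D_0\ge Q_r=e^{M+\kappa_0+\Sigma_r}(1-e^{-\kappa_r})$. Since
$Q_0/(D_0+Q_0)\le\ln(1+Q_0/D_0)\le Q_0/D_0$, we obtain
\begin{equation}
(1-e^{-\kappa_0})\prod_{l=1}^re^{-\kappa_l}\le2\epsilon\eta_0(z)\le
\frac{1-e^{-\kappa_0}}{1-e^{-\kappa_r}}\prod_{l=1}^re^{-\kappa_l}.
\label{stopped}
\end{equation}
For $r=0$ the lower bound still holds. In that case $2\epsilon\eta_0$ is at
most $\kappa_0$ plus the sum of $\kappa$ over $-(N-j)x\le\xi<0$, which is
$O(1+x)$.

Equation (\ref{stopped}) holds for each pattern, and the ratio of its two
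sides is bounded independently of distance. The amplitude is therefore a
cascade stopped at the random slot $r$. The product includes solitons that
the probe never meets. They act by passing their energy to slower solitons
before the probe arrives.

Let $\phi_q=\langle e^{-q\kappa}\rangle$, and let $A_l$ be the number of
members of ${\cal O}$ beyond $l$. Summing over the value of $r$ gives the
identity
\begin{equation}
\langle e^{-q\Sigma_r}\rangle=(1-s)^{|{\cal O}|}
+[\phi_q-(1-s)]\sum_{l\in{\cal O}}\phi_q^{\,l-1}(1-s)^{A_l}.
\label{sum}
\end{equation}
A slot at $\xi=ux$ has $l=Nux+O(1)$ and $A_l=xA(u)+O(1)$, where
$A(u)=\sum_{d=1}^n\max(d-u,0)$. Equation (\ref{sum}) has $O(x)$ positive
terms, and their $u$ values fill $[0,n]$ with spacing at most $1/x$. Its
exponential rate is thus the maximum over $0\le u\le n$ of
$Nu\ln\phi_q+A(u)\ln(1-s)$. This function is concave. Its slope on the
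interval $(n-m,n-m+1)$ is $N\ln\phi_q-m\ln(1-s)$, and the maximum collects
exactly the intervals with positive slope. Together with
Eq.~(\ref{stopped}), this gives for every real $q$
\begin{equation}
\lambda_q\equiv\lim_{x\to\infty}\frac{\ln\langle\eta_0^q\rangle}{x}
=\sum_{m=1}^{n}\max\{N\ln\phi_q,\;m\ln(1-s)\}.
\label{lambda}
\end{equation}
Rescaling by the mean at the receiver replaces $\lambda_q$ by
$\lambda_q-q\lambda_1$.

As $q$ increases, $\phi_q$ decreases strictly from infinity to $1-s$.
Because $n<N$, the slope of $\lambda_q$ jumps at exactly $n$ points
$0<q_1<\dots<q_n$, defined by $\phi_{q_m}^N=(1-s)^m$. For equal amplitudes,
with $\kappa$ now denoting the common value,
\begin{equation}
q_m=\frac1\kappa\ln\frac{s}{(1-s)^{m/N}-(1-s)} .
\end{equation}
For $q<q_1$ the moments are those of a full cascade of $Nnx$ factors. For
$q_m<q<q_{m+1}$ they are dominated by patterns in which the probe finds only
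empty slots in the last $m$ of the $n$ intervals. Beyond $q_n$ they are
fixed by the probability of overtaking no soliton at all. In the lowest
channel $\lambda_q=0$ for all $q$.

The same identity covers geometric spacing, with slots at
$\xi=\pm a^{m+\vartheta_k}$, $m\ge1$, and the probe at the origin. For
$n\ge1$ put $J=\log_ax$ and $\xi=x^u$. Then $l=NuJ+O(1)$ and
$A_l=n(1-u)J+O(1)$, and the extra factor for $r=0$ is $O(J)$. The rate is
linear in $u\in[0,1]$, so
\begin{equation}
\langle\eta_0^q\rangle=x^{\tau_q+o(1)},\qquad
\tau_q=\max\{N\log_a\phi_q,\;n\log_a(1-s)\}.
\end{equation}
The power laws of Ref.~\cite{P2009} thus persist in the fully coupled
system, with different exponents and a single transition.

We return to equal spacing, take equal amplitudes and $n\ge1$, and examine
the observables. Let $m_l$ be the number of solitons in slots $1,\dots,l$,
and let $R=Nnx+O(1)$ be the last member of ${\cal O}$. The lowest channel is
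empty between $r$ and $R$, so $R-r$ has an exponential tail, uniformly in
$x$. Therefore $\ln\eta_0=-\kappa m_R+O(1)$ in probability. By the central
limit theorem, $\ln\eta_0$ is asymptotically Gaussian with mean
$-\kappa sNnx$ and variance $\kappa^2s(1-s)Nnx$. For the central channel,
$N=2n+1$, the fixed-pump theory \cite{CP2008} gives zero mean and variance
$\kappa^2s(1-s)n(n+1)x$. That theory is recovered by expanding
Eq.~(\ref{main}) for $\kappa N^2x\ll1$. At long distances without
equalization, it underestimates the variance by the factor $(2n+1)/(n+1)$.

Large deviations are governed by the Cram\'er function of the bit pattern,
$S(\nu)=-\nu\ln(\nu/s)-(1-\nu)\ln[(1-\nu)/(1-s)]$. For $l\in{\cal O}$, the
probability that $r=l$ and $m_r=m$ is
$\binom{l-1}{m-1}s^m(1-s)^{l-m+A_l}$. We apply Stirling's formula and keep
the largest of the $O(x^2)$ terms. It follows that $-\ln\eta_0/(\kappa x)$
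obeys a large deviation principle: values near $h\in[0,Nn]$ have probability
of exponential order $e^{xH(h)}$, with
\begin{equation}
H(h)=\max_{h/N\le u\le n}\Big[Nu\,S\Big(\frac{h}{Nu}\Big)
+A(u)\ln(1-s)\Big].
\end{equation}
The bracket is jointly concave in $h$ and $u$. Hence $H$ is concave and is
the Legendre dual of $\lambda_q=\max_h[H(h)-q\kappa h]$. The $n$ transitions
appear as $n$ straight segments of $H$.

Next consider two solitons of the same channel launched $\gamma x+O(1)$
slots apart, with $0\le\gamma\le n$. For $2q\le q_1$ their correlation
satisfies
\begin{equation}
\lim_{x\to\infty}\frac{\ln\langle(\eta_{00}\eta_{01})^q\rangle}{x}
=N[(n-\gamma)\ln\phi_{2q}+2\gamma\ln\phi_q].
\label{corr}
\end{equation}
Indeed, let $G$ be the same average with both cascades continued to the ends
of their windows of length $nx$. By independence, $G$ has the rate shown in
Eq.~(\ref{corr}). For $q\le0$, $G$ bounds the stopped average from above.
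Requiring the last overtaken slot of each probe to be occupied gives a lower
bound proportional to $G$. For $q>0$, $G$ is a lower bound. For the upper
bound, fix the two stopping slots, which can be done in $O(x^2)$ ways. The
lowest channel must be empty from each stopping slot to the end of its
window. Each unit interval of $\xi$ in these stretches contributes at most
$1-s\le\phi_{2q}^N$, which does not exceed its contribution to $G$. All other
unit intervals, apart from a bounded number, contribute as they do to $G$.

Finally, let the receiver record an error when
$\eta_0(z)<\eta_0(0)e^{-\kappa hx}$, with $sNn<h<Nn$. For large $x$,
Eq.~(\ref{stopped}) shows that an error requires $m_r>hx-C$ and is
guaranteed by $m_r>hx+C$. Moreover $m_r\le m_R$, with equality when slot $R$
is occupied. The BER contribution from amplitude decay therefore obeys
\begin{equation}
s\,{\rm Prob}(m_{R-1}>hx+C)\le{\rm BER}_\eta\le{\rm Prob}(m_R>hx-C).
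\end{equation}
For $s<\nu<1$, the binomial tail ${\rm Prob}[m_R>\nu R+O(1)]$ lies between
two positive multiples of $R^{-1/2}e^{RS(\nu)}$ \cite{BR60}. Consequently,
for large $x$,
\begin{equation}
C_1\le x^{1/2}\exp\Big[-Nnx\,S\Big(\frac{h}{Nn}\Big)\Big]\,
{\rm BER}_\eta\le C_2,
\end{equation}
with positive constants independent of $x$. For $h<sNn$ the law of large
numbers gives ${\rm BER}_\eta\to1$.

These results have a definite range. They hold in the fast-collision limit,
and we have not estimated the corrections at finite $T$ and $\Delta\beta$. In
particular, Raman-induced position shifts stay bounded as $T\to\infty$ and
cause no errors in this limit. The $N$-channel exponents do not cover lines
in which every channel is equalized along the way. The transformation to
Eq.~(\ref{gauge}) is specific to the Raman term of Eq.~(\ref{nls}) and does
not apply to cubic loss.

In summary, the Raman energy exchange among arbitrarily many fast solitons
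has a closed form, which includes pump depletion and collisions between
pumps. For one compensated pump sequence, the random cascade exponents
survive only below an order $q_*<1$. For $N$ interacting random sequences,
the amplitudes follow a randomly stopped cascade. Its moment exponents,
Cram\'er function and BER are explicit, and the exponents have one transition
for each channel below the probe.

\end{document}
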